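\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\DD{\mathbf D}
\def\PP{\mathbf P}
\def\TT{\mathbf T}
\def\sC{\mathscr C}
\def\sE{\mathscr E}
\def\sF{\mathscr F}
\def\sG{\mathscr G}
\def\sH{\mathscr H}
\def\sK{\mathscr K}
\def\sL{\mathscr L}
\def\sM{\mathscr M}
\def\sN{\mathscr N}
\def\sQ{\mathscr Q}
\def\sS{\mathscr S}
\def\sT{\mathscr T}
\def\sU{\mathscr U}
\def\sV{\mathscr V}
\def\Db{\DD^b}
\def\Perf{\DD^{\mathrm{perf}}}
\def\Dqc{\DD_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
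\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title{Categorical absorptions and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether a tilting object, or more generally a Kawamata type semiorthogonal decomposition, forces a complex projective variety $X$ to have rational singularities. For isolated singularities it does, in every dimension and with no normality or Gorenstein hypothesis. This follows from a statement about arbitrary singularities: every resolution $Y\to X$ induces isomorphisms $H^q(X,\OO_X)\cong H^q(Y,\OO_Y)$.

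For non-isolated singularities the answer is negative. Using relative cones, we construct tilting bundles on a normal Gorenstein threefold with a curve of elliptic singularities, and on a normal fourfold that is not Cohen--Macaulay. As a further application, we show that the weighted projective space $\P(1,2,2,3)$ has no tilting object.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{tilting object} on a projective variety $X$ is a perfect complex $\sT$ that generates the unbounded derived category $\Dqc(X)$ and satisfies $\Hom(\sT,\sT[j])=0$ for $j\neq0$. It identifies $\Db(X)$ with the bounded derived category of the finite dimensional algebra $\End(\sT)$, cf.\ \cite[Theorem 7.6]{HVdB}. For singular $X$ one often asks only that the singular part of $\Db(X)$ be described by such algebras. A \emph{Kawamata type semiorthogonal decomposition (KSOD)} \cite{KPS} is a decomposition into admissible subcategories
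\begin{equation}\label{eq:KSOD}
\Db(X)=\langle \PP,\Db(R_1),\ldots,\Db(R_n)\rangle,
\end{equation}
where $\PP\subset\Perf(X)$ and the $R_i$ are finite dimensional algebras. In the language of Kuznetsov \& Shinder \cite{KS}, the categories $\Db(R_i)$ absorb the singularities of $X$.

Such decompositions have been found on surfaces with cyclic quotient singularities \cite{KKS}, on nodal varieties \cite{KPS,KS}, on $\P(1,1,1,3)$ \cite{Kawamata}, and on cones over certain Fano varieties \cite{KP}. All these singularities are rational. The known obstructions do not explain this: they concern the group $K_{-1}(X)$ \cite{KPS} or special hypersurface singularities \cite{KKP}.

\begin{question}\label{Q}
Does a normal complex projective variety with a tilting object, or with a KSOD, have rational singularities?
\end{question}

The closest results concern noncommutative resolutions of affine varieties. Stafford \& Van den Bergh \cite{SVdB} proved that noncommutative crepant resolutions force rational singularities in characteristic zero. Dao, Iyama, Takahashi \& Vial \cite{DITV} used finite generation of Grothendieck groups to remove the crepancy assumption for normal surfaces and for certain standard graded isolated singularities. On the projective side, Buchweitz \& Hille \cite{BH} showed that a tilting object forces Hochschild homology to vanish in negative degrees.

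In this paper, we answer Question \ref{Q}. The answer is yes for isolated singularities, and no in general.

\subsection{Main results}
We work over $\C$, and use the following weakening of \eqref{eq:KSOD}.

\begin{definition}\label{def:weak}
A \emph{weak KSOD} of a projective variety $X$ is a semiorthogonal decomposition $\Perf(X)=\langle\TT_1,\ldots,\TT_m\rangle$ in which every $\TT_i$ satisfies one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item\label{weak:a} $\TT_i$ is smooth as a dg category.
\item\label{weak:b} $\TT_i$ has a classical generator $\sT_i$ with $\Hom(\sT_i,\sT_i[j])=0$ for all $j>0$.
\end{enumerate}
\end{definition}

Tilting objects and KSODs both give weak KSODs, see Lemma \ref{lem:weak}. Condition \ref{weak:b} also allows absorption by non-positive dg algebras.

\begin{theorem}[Propositions \ref{prop:inj} and \ref{prop:surj}]\label{T:main}
Let $X$ be a projective variety with a weak KSOD, and let $\pi\colon Y\to X$ be a resolution of singularities. Then
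\begin{equation}\label{eq:main}
\pi^*\colon H^q(X,\OO_X)\longrightarrow H^q(Y,\OO_Y)
\end{equation}
is an isomorphism for all $q$. Moreover, $\pi^*\colon\HH_{-q}(X)\to\HH_{-q}(Y)$ is injective for all $q>0$.
\end{theorem}

We call the support of $\Cone(\OO_X\to R\pi_*\OO_Y)$ the \emph{non-rational locus} of $X$. It contains the non-normal locus.

\begin{corollary}\label{C:isolated}
The non-rational locus of a projective variety $X$ with a weak KSOD has no isolated points. In particular, if $X$ has isolated singularities, then $X$ is normal and Cohen--Macaulay, and its singularities are rational.
\end{corollary}

\begin{remark}
The component $\PP$ in \eqref{eq:KSOD} can have Hochschild homology in negative degrees, so the vanishing result of \cite{BH} does not extend to KSODs. We replace it by the nondegeneracy of Shklyarov's pairing \cite{Shklyarov} in these degrees. This pairing can be computed on $Y$, and its nondegeneracy forces all holomorphic forms on $Y$ to descend to $X$.
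\end{remark}

\subsection{Non-isolated singularities}
Theorem \ref{T:main} leaves room for sheaves $R^q\pi_*\OO_Y$ that are nonzero but have no cohomology. Such sheaves do occur.

Let $f\colon W\to B$ be a surjective morphism of projective varieties, and let $\sN$ be an ample line bundle on $W$. The \emph{relative cone} of $(f,\sN)$ is
\begin{equation}\label{eq:cone}
X(f,\sN):=\Proj_B\sS[z],\qquad \sS:=\OO_B\oplus\bigoplus_{m\geq1}f_*\sN^{m},\qquad\deg z=1.
\end{equation}

\begin{theorem}[Propositions \ref{prop:tilting} and \ref{prop:sing}]\label{T:cones}
Assume that $W$ and $B$ have tilting bundles, and let $\sL$ be an ample line bundle on $W$. If $n$ is sufficiently large and divisible, then $X=X(f,\sL^n)$ has a tilting bundle.

If moreover $W$ is smooth, then there are a resolution $\pi\colon Y\to X$ and a closed embedding $\sigma\colon B\to X$ such that
\[
\pi_*\OO_Y/\OO_X\cong\sigma_*(f_*\OO_W/\OO_B),\qquad R^q\pi_*\OO_Y\cong\sigma_*R^qf_*\OO_W\quad(q>0).
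\]
\end{theorem}

There is no condition on the fibers of $f$. In particular, they need not have tilting objects.

\begin{corollary}[Examples \ref{ex:threefold}, \ref{ex:fourfold} and \ref{ex:general}]\label{C:examples}
There are projective varieties with tilting bundles of each of the following kinds.
\begin{enumerate}[label=(\alph*)]
\item\label{ex:a} A normal Gorenstein threefold whose non-rational locus is $\P^1$.
\item A normal fourfold that is not Cohen--Macaulay.
\item For each smooth projective hypersurface $V$ of positive dimension, a normal variety with a flat morphism to a projective space, one of whose fibers is a projective cone over $V$.
\end{enumerate}
\end{corollary}

Normal surfaces have isolated singularities. So, by Corollary \ref{C:isolated}, the threefold in \ref{ex:a} is a counterexample to Question \ref{Q} of the smallest possible dimension.

\begin{remark}
Our tilting bundle is built from syzygies of bundles on the divisor at infinity. Kalck, Kawamata \& Pavic use objects of this form, written as two-term complexes, on $\P(1^d,m)$ \cite[Appendix]{KP}. That space is the relative cone of $\P^{d-1}\to\Spec\C$. For Corollary \ref{C:examples} it is essential that $B$ has positive dimension.
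\end{remark}

\subsection{Application to weighted projective spaces}
We do not classify the varieties with a KSOD, and rationality of the singularities is not sufficient. The second assertion of Theorem \ref{T:main} gives a further obstruction, which applies even to toric quotient singularities.

\begin{corollary}[Section \ref{sec:wps}]\label{C:wps}
The variety $\P(1,2,2,3)$ has no weak KSOD. In particular, it has no tilting object.
\end{corollary}

\subsection*{Notation}
A variety is an integral separated scheme of finite type over $\C$. A resolution is a projective birational morphism from a smooth variety. A tilting bundle is a vector bundle that is a tilting object. The categories $\Perf(X)\subset\Db(X)\subset\Dqc(X)$ and their subcategories carry the standard dg enhancements. In a decomposition $\langle\TT_1,\ldots,\TT_m\rangle$ we have $\Hom(\TT_j,\TT_i)=0$ for $j>i$. We write $\Omega_X^p$ for the sheaf of K\"ahler $p$-forms, also when $X$ is singular. Hochschild homology is graded homologically, and $\HH_*(X):=\HH_*(\Perf(X))$.

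\section{Hochschild homology and semiorthogonal decompositions}\label{sec:HH}

\subsection{Weak KSODs}

\begin{lemma}\label{lem:weak}
A projective variety $X$ with a tilting object or a KSOD has a weak KSOD.
\end{lemma}

\begin{proof}
A tilting object is a compact generator of $\Dqc(X)$, hence a classical generator of $\Perf(X)$. This gives a weak KSOD with one component.

Now consider \eqref{eq:KSOD}. Following Orlov \cite{Orlov}, an object $\sE$ of a triangulated category is \emph{homologically finite} if, for every $\sF$, we have $\Hom(\sE,\sF[j])=0$ for almost all $j$. A decomposition into admissible subcategories restricts to a decomposition of the homologically finite objects, whose components are the homologically finite objects of the original components \cite[proof of Proposition 1.10]{Orlov}. In $\Db(X)$ these objects are the perfect complexes \cite[Proposition 1.11]{Orlov}. The same holds in $\Db(R_i)$, as one sees by testing against simple modules. Hence
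\[
\Perf(X)=\langle\PP,\Perf(R_1),\ldots,\Perf(R_n)\rangle.
\]
The component $\Perf(R_i)$ satisfies Definition \ref{def:weak}\,\ref{weak:b}, with generator $R_i$. The dg category $\Db(X)$ is smooth \cite[Theorem 6.3]{Lunts}, and semiorthogonal components of smooth dg categories are smooth \cite[Theorem 3.24]{LS}. So $\PP$ satisfies Definition \ref{def:weak}\,\ref{weak:a}.
\end{proof}

\subsection{Preparation: Hochschild homology}
We use the following known results.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Hochschild homology of dg categories is Morita invariant and additive \cite{Keller99}. That is, the inclusions of the components of a semiorthogonal decomposition induce an isomorphism $\bigoplus_i\HH_*(\TT_i)\cong\HH_*(\TT)$, and an exact triangle of dg functors $F'\to F\to F''$ gives $\HH_*(F)=\HH_*(F')+\HH_*(F'')$.

\item\label{H2} For a proper dg category $\TT$, the functor $\RHom\colon\TT^{op}\otimes\TT\to\Perf(\C)$ and the K\"unneth map induce a pairing
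\[
\langle-,-\rangle\colon\HH_q(\TT^{op})\otimes\HH_{-q}(\TT)\to\C.
\]
It is perfect if $\TT$ is smooth \cite{Shklyarov}.

\item\label{H3} Let $X$ be a projective variety, and let $\sC_X$ be the sheafification of the Hochschild chain complex of $\OO_X$. There is an isomorphism $\HH_n(X)\cong\mathbb H^{-n}(X,\sC_X)$, compatible with pullbacks \cite{Keller98}. The product induced by the tensor product of perfect complexes corresponds to the shuffle product. The formula $a_0\otimes\cdots\otimes a_p\mapsto\frac1{p!}a_0\,da_1\wedge\cdots\wedge da_p$ defines a natural morphism of sheaves of dg algebras
\[
\mu_X\colon\sC_X\to\bigoplus_{p\geq0}\Omega_X^p[p],
\]
which is a quasi-isomorphism if $X$ is smooth, cf.\ \cite{Loday,Weibel}.
\end{enumerate}

Since $\OO_X$ is commutative, the last differential of $\sC_X$ vanishes. Thus $\OO_X$ is a natural direct summand of $\sC_X$, and $H^q(X,\OO_X)$ is a natural direct summand of $\HH_{-q}(X)$. For a smooth projective variety $Y$, we use $\mu_Y$ to identify
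\begin{equation}\label{eq:HKR}
\HH_n(Y)=\bigoplus_jH^j(Y,\Omega_Y^{n+j}).
\end{equation}

For $\sF\in\Db(X)$, the functor $R\Gamma(X,-\otimes\sF)\colon\Perf(X)\to\Perf(\C)$ induces a linear map
\[
\tau_\sF\colon\HH_0(X)\to\C.
\]
By \ref{H1}, the assignment $\sF\mapsto\tau_\sF$ is additive. So it is defined on the Grothendieck group $G_0(X)$ of coherent sheaves.

\subsection{Nondegeneracy in negative degrees}

\begin{proposition}\label{prop:key}
Let $X$ be a projective variety with a weak KSOD, and let $\pi\colon Y\to X$ be a resolution. Let $q>0$ and $a\in\HH_{-q}(X)$. Assume that
\[
\pi^*b\cdot\pi^*a=0\quad\text{in }\HH_0(Y)\qquad\text{for all }b\in\HH_q(X).
\]
Then $a=0$.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{lem:nondeg}
Let $X$ be a projective variety with a weak KSOD, and let $q>0$. For every nonzero $a\in\HH_{-q}(X)$ there is a class $b\in\HH_q(X)$ with $\tau_{\OO_X}(b\cdot a)\neq0$.
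\end{lemma}

\begin{proof}
By \ref{H1}, we can write $a=\sum_ia_i$ with $a_i\in\HH_{-q}(\TT_i)$. If $\TT_i$ satisfies Definition \ref{def:weak}\,\ref{weak:b}, then it is Morita equivalent to a dg algebra concentrated in non-positive cohomological degrees. The Hochschild complex of such an algebra lives in non-negative homological degrees, so $a_i=0$.

Let $j$ be the largest index with $a_j\neq0$. Then $\TT_j$ is smooth, and it is proper because $X$ is projective. By \ref{H2}, there is a class $b'\in\HH_q(\TT_j^{op})$ with $\langle b',a_j\rangle\neq0$. For $i<j$, the functor $\RHom$ vanishes on $\TT_j^{op}\otimes\TT_i$, so $\langle b',a_i\rangle=0$. Hence $\langle b',a\rangle\neq0$.

Let $b$ be the image of $b'$ under the duality $(-)^\vee\colon\Perf(X)^{op}\to\Perf(X)$. The natural isomorphism $\RHom(\sE,\sE')\cong R\Gamma(X,\sE^\vee\otimes\sE')$ gives $\tau_{\OO_X}(b\cdot a)=\langle b',a\rangle\neq0$.
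\end{proof}

\begin{lemma}\label{lem:factor}
Let $\pi\colon Y\to X$ be a resolution of a projective variety. Then $\tau_{\OO_X}$ vanishes on the kernel of $\pi^*\colon\HH_0(X)\to\HH_0(Y)$.
\end{lemma}

\begin{proof}
For $\sE\in\Db(Y)$, the projection formula gives $\tau_{R\pi_*\sE}=\tau_\sE\circ\pi^*$. So it suffices to show that $R\pi_*\colon G_0(Y)_\Q\to G_0(X)_\Q$ is surjective.

The group $G_0(X)$ is generated by the classes $[\OO_Z]$ of closed subvarieties. Given $Z$, choose a closed point of the fiber of $\pi$ over the generic point of $Z$, and let $Z'\subset Y$ be its closure. Then $Z'\to Z$ is generically finite of some degree $e>0$. Thus $[R\pi_*\OO_{Z'}]-e[\OO_Z]$ is a combination of classes of subvarieties of smaller dimension. We conclude by induction on $\dim Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Pullback is multiplicative, so $\pi^*(b\cdot a)=0$ for all $b$. Lemma \ref{lem:factor} gives $\tau_{\OO_X}(b\cdot a)=0$ for all $b$, and Lemma \ref{lem:nondeg} gives $a=0$.
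\end{proof}

\section{Absorption implies rationality of isolated singularities}\label{sec:rational}

In this section, $X$ is a $d$-dimensional projective variety with a weak KSOD, and $\pi\colon Y\to X$ is a resolution. The map \eqref{eq:main} is an isomorphism for $q=0$, since $X$ and $Y$ are integral. Both sides vanish for $q>d$.

\begin{proposition}\label{prop:inj}
For $q>0$, the pullback maps $\HH_{-q}(X)\to\HH_{-q}(Y)$ and $H^q(X,\OO_X)\to H^q(Y,\OO_Y)$ are injective.
\end{proposition}

\begin{proof}
The first map is injective by Proposition \ref{prop:key}. The second is a direct summand of the first.
\end{proof}

To prove that \eqref{eq:main} is surjective, we proceed as follows:
\begin{itemize}
\item We lift every class in $H^d(Y,\Omega_Y^{d-q})$ to $\HH_{-q}(X)$.
\item Using Proposition \ref{prop:key} and Serre duality, we show that every holomorphic $q$-form on $Y$ comes from $X$.
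\item We pass to singular cohomology and apply complex conjugation.
\end{itemize}

\begin{lemma}\label{lem:lift}
For $1\leq q\leq d$, the image of $\pi^*\colon\HH_{-q}(X)\to\HH_{-q}(Y)$ contains the summand $H^d(Y,\Omega_Y^{d-q})$ of \eqref{eq:HKR}.
\end{lemma}

\begin{proof}
Choose a closed point $x\in X$ such that $\pi$ is an isomorphism over a neighborhood of $x$, and let $y=\pi^{-1}(x)$. By Lichtenbaum's theorem, $H^d$ vanishes on coherent sheaves on a non-proper $d$-dimensional variety, cf.\ \cite{Kleiman}. Applying this to $Y\setminus\{y\}$ shows that
\[
H^d_y(Y,\Omega_Y^{d-q})\to H^d(Y,\Omega_Y^{d-q})
\]
is surjective. By \ref{H3}, its source is a direct summand of $\mathbb H_y^q(Y,\sC_Y)$. By excision, the pullback $\mathbb H^q_x(X,\sC_X)\to\mathbb H^q_y(Y,\sC_Y)$ is an isomorphism. The claim follows, because forgetting supports commutes with pullback.
\end{proof}

\begin{lemma}\label{lem:forms}
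For $1\leq q\leq d$, the map $\pi^*\colon H^0(X,\Omega_X^q)\to H^0(Y,\Omega_Y^q)$ is surjective.
\end{lemma}

\begin{proof}
Let $I$ be the image, and let $\beta\in H^d(Y,\Omega_Y^{d-q})$ satisfy $\eta\wedge\beta=0$ in $H^d(Y,\Omega_Y^d)$ for all $\eta\in I$. By Serre duality on $Y$, it suffices to show that $\beta=0$.

By Lemma \ref{lem:lift}, we have $\beta=\pi^*a$ for some $a\in\HH_{-q}(X)$. Let $b\in\HH_q(X)$, and write
\[
\pi^*b=\sum_{j\geq0}b_j,\qquad b_j\in H^j(Y,\Omega_Y^{q+j}).
\]
Since $\mu$ is natural, $b_0$ is the pullback of the component of $\mu_X(b)$ in $H^0(X,\Omega_X^q)$. So $b_0\in I$, and $b_0\wedge\beta=0$. For $j>0$ the product $b_j\wedge\beta$ lies in $H^{d+j}(Y,\Omega_Y^{d+j})=0$. Thus $\pi^*b\cdot\pi^*a=0$ for all $b$. Proposition \ref{prop:key} gives $a=0$, and hence $\beta=0$.
\end{proof}

\begin{proposition}\label{prop:surj}
For $1\leq q\leq d$, the map $\pi^*\colon H^q(X,\OO_X)\to H^q(Y,\OO_Y)$ is surjective.
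\end{proposition}

\begin{proof}
Let $\eta$ be a holomorphic $q$-form on $Y$. It is closed, since $Y$ is smooth and projective. We first show that its class $[\eta]\in H^q(Y,\C)$ comes from $H^q(X,\C)$.

Choose a proper hypercovering $X_\bullet\to X$ by smooth projective schemes with $X_0=Y$. By cohomological descent \cite[\S\S 5.3 and 6.2]{Deligne} and the holomorphic Poincar\'e lemma, we have
\[
H^q(X,\C)\cong\mathbb H^q(X_\bullet^{\mathrm{an}},\Omega^\bullet).
\]
By Lemma \ref{lem:forms}, the form $\eta$ is pulled back from $X$. So its two pullbacks to $X_1$ agree. Being closed, $\eta$ is therefore a cocycle in the total complex of global forms on $X_\bullet$. The resulting class $c\in H^q(X,\C)$ satisfies $\pi^*c=[\eta]$, and hence $\pi^*\bar c=[\bar\eta]$.

The inclusions of the constant sheaves, together with GAGA, give a commutative diagram
\[
\begin{array}{ccc}
H^q(X,\C)&\longrightarrow&H^q(X,\OO_X)\\
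\big\downarrow&&\big\downarrow\\
H^q(Y,\C)&\longrightarrow&H^q(Y,\OO_Y).
\end{array}
\]
By the Hodge decomposition, every element of $H^q(Y,\OO_Y)$ is the image of $[\bar\eta]$ for some holomorphic $q$-form $\eta$. So the right vertical map is surjective.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\begin{proof}[Proof of Corollary \ref{C:isolated}]
Set $\sQ=\Cone(\OO_X\to R\pi_*\OO_Y)$. Theorem \ref{T:main} says that $R\Gamma(X,\sQ)=0$. If $x$ were an isolated point of the support of $\sQ$, then $\sQ$ would have a nonzero direct summand supported at $x$. Such a complex has nonzero hypercohomology, a contradiction.

If $X$ has isolated singularities, then $\sQ$ has finite support, so $\sQ=0$. Thus $X$ is normal with rational singularities, and these are Cohen--Macaulay in characteristic zero.
\end{proof}

\begin{remark}
Irreducibility of $X$ is needed for $q=0$. A chain of two projective lines has a tilting bundle \cite{Burban}, and it has an isolated non-normal point.
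\end{remark}

\section{The derived category of relative cones}\label{sec:cones}

\begin{setup}\label{setup}
Let $f\colon W\to B$ be a surjective morphism of projective varieties, and let $\sL$ be an ample line bundle on $W$. Let $\sT$ and $\sV$ be tilting bundles on $W$ and $B$, respectively.

After tensoring $\sT$ with a high power of $\sL$, we may assume that $f^*\sV^\vee\otimes\sT$ is globally generated and has no higher cohomology. Set $M=\Hom(f^*\sV,\sT)$. Evaluation gives an exact sequence of vector bundles
\begin{equation}\label{eq:K}
0\to\sK\to M\otimes f^*\sV\to\sT\to0.
\end{equation}
With these choices fixed, let $\sN=\sL^n$, and let $\sS$ be as in \eqref{eq:cone}. We take $n$ so large and divisible that the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{S1} The $\OO_B$-algebra $\sS$ is generated in degree one, and $\Proj_B\sS=W$ with $\OO(1)=\sN$.
\item\label{S2} $R^jf_*\sN^m=0$ for all $j,m\geq1$.
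\item\label{S3} $\Ext^j_W(\sT,f^*\sV\otimes\sN)=0=\Ext^j_W(\sT,\sK\otimes\sN)$ for all $j\geq1$.
\end{enumerate}
Condition \ref{S1} is achieved by passing to a Veronese subalgebra. The other two follow from Serre vanishing, as $\sK$ does not depend on $n$.
\end{setup}

Let $X=X(f,\sN)$, with projection $p\colon X\to B$. Since $W$ and $B$ are integral and $f$ is surjective, $\sS$ is a sheaf of domains. So $X$ is a projective variety. The equation $z=0$ defines an effective Cartier divisor $\iota\colon H\hookrightarrow X$. By \ref{S1}, we can identify $H$ with $W$ so that $p\iota=f$ and $\OO_H(H)=\sN$. The complement $\kappa\colon C\hookrightarrow X$ of $H$ is the affine $B$-scheme $C=\Spec_B\sS$.

\subsection{The tilting bundle}

\begin{lemma}\label{lem:push}
We have $Rp_*\OO_X\cong\OO_B$.
\end{lemma}

\begin{proof}
The morphisms $\kappa$ and $p\kappa$ are affine, so $Rp_*\kappa_*\OO_C=\sS$. The sheaf $\kappa_*\OO_C/\OO_X$ is the union of the subsheaves $\OO_X(mH)/\OO_X$, with successive quotients $\iota_*\sN^m$ for $m\geq1$. By \ref{S2}, the complex $Rp_*(\kappa_*\OO_C/\OO_X)$ is thus a sheaf, and it has an exhaustive filtration with quotients $f_*\sN^m$.

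A local section $s$ of $\sS_m$ corresponds to the function $s/z^m$, a local section of $p_*\OO_X(mH)$. For $m\geq1$, its image in $f_*\sN^m$ is $s$. Hence $\sS\to Rp_*(\kappa_*\OO_C/\OO_X)$ is surjective with kernel $\sS_0=\OO_B$, which proves the lemma.
\end{proof}

Set $\sU=p^*\sV$. Restriction to $H$, followed by the surjection in \eqref{eq:K}, defines an exact sequence
\begin{equation}\label{eq:G}
0\to\sG\to M\otimes\sU\to\iota_*\sT\to0.
\end{equation}
Locally, $\iota_*\sT$ is a direct sum of copies of $\OO_H$, so it has projective dimension at most one. Thus $\sG$ is a vector bundle. We have $L_1\iota^*\iota_*\sT\cong\sT\otimes\sN^{-1}$. So restricting \eqref{eq:G} to $H$ gives an exact sequence
\begin{equation}\label{eq:GH}
0\to\sT\otimes\sN^{-1}\to\iota^*\sG\to\sK\to0.
\end{equation}

\begin{proposition}\label{prop:tilting}
The bundle $\sU\oplus\sG$ is a tilting bundle on $X$.
\end{proposition}

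\begin{proof}
We first show that $\Ext^j(\sU\oplus\sG,\sU\oplus\sG)=0$ for $j\geq1$. By Lemma \ref{lem:push} and the choice of $\sT$, we have
\[
\Ext_X^j(\sU,\sU)=\Ext_B^j(\sV,\sV)=0,\qquad\Ext_X^j(\sU,\iota_*\sT)=\Ext_W^j(f^*\sV,\sT)=0.
\]
The map $\Hom(\sU,M\otimes\sU)\to\Hom(\sU,\iota_*\sT)=M$ is surjective by construction. So \eqref{eq:G} gives $\Ext^j_X(\sU,\sG)=0$.

Now let $\sE$ be $\sU$ or $\sG$. Since $\iota^!\cong L\iota^*(-)\otimes\sN[-1]$, we have
\begin{equation}\label{eq:dual}
\Ext_X^{j+1}(\iota_*\sT,\sE)\cong\Ext_W^j(\sT,\iota^*\sE\otimes\sN).
\end{equation}
For $\sE=\sU$ this group vanishes by \ref{S3}. For $\sE=\sG$, sequence \eqref{eq:GH} places it between $\Ext^j_W(\sT,\sT)$ and $\Ext_W^j(\sT,\sK\otimes\sN)$, which both vanish. Applying $\Hom(-,\sE)$ to \eqref{eq:G} gives an exact sequence
\[
\Ext_X^j(M\otimes\sU,\sE)\to\Ext_X^j(\sG,\sE)\to\Ext_X^{j+1}(\iota_*\sT,\sE).
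\]
Its outer terms vanish, so $\Ext_X^j(\sG,\sE)=0$.

It remains to prove generation. Let $\sM\in\Dqc(X)$ satisfy $\RHom(\sU\oplus\sG,\sM)=0$. By \eqref{eq:G}, we have
\[
\RHom_W(\sT,\iota^!\sM)=\RHom_X(\iota_*\sT,\sM)=0.
\]
As $\sT$ generates $\Dqc(W)$, it follows that $\iota^!\sM=0$. So $z\colon\sM\to\sM(H)$ is an isomorphism. Passing to the colimit of the twists $\sM(mH)$ gives $\sM\cong\kappa_*\kappa^*\sM$.

We also have $\RHom_B(\sV,Rp_*\sM)=\RHom_X(\sU,\sM)=0$. As $\sV$ generates $\Dqc(B)$, this gives $(p\kappa)_*\kappa^*\sM\cong Rp_*\sM=0$. Since $p\kappa$ is affine, we obtain $\kappa^*\sM=0$, and hence $\sM=0$.
\end{proof}

\subsection{The singularities}
Let $\sigma\colon B\to C\subset X$ be the section defined by the ideal $\sS_{>0}$.

\begin{proposition}\label{prop:sing}
Assume that $W$ is smooth. Then $X$ is smooth outside $\sigma(B)$, and it has a resolution $\pi\colon Y\to X$ with
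\[
\pi_*\OO_Y/\OO_X\cong\sigma_*(f_*\OO_W/\OO_B),\qquad R^q\pi_*\OO_Y\cong\sigma_*R^qf_*\OO_W\quad(q>0).
\]
In particular, $X$ is normal if and only if $f_*\OO_W=\OO_B$.
\end{proposition}

\begin{proof}
Let $Y=\Proj_W\big(\bigoplus_{m\geq0}\sN^m\big)[z]$. This is a $\P^1$-bundle over $W$, so it is smooth and projective. By \ref{S1}, the map $f^*\sS\to\bigoplus_{m\geq 0}\sN^m$ is surjective, and it induces a morphism $\pi\colon Y\to X$. Both $X\setminus\sigma(B)$ and its preimage are the total space of $\sN$ over $W$, and $\pi$ identifies them. So $\pi$ is a resolution that is an isomorphism outside $\sigma(B)$.

We have $\pi^{-1}(C)=\Spec_W\bigoplus_{m\geq0}\sN^m$. Since $C$ is affine over $B$, the sheaf $R^q\pi_*\OO_Y|_C$ corresponds to the $\sS$-module $\bigoplus_{m\geq0}R^qf_*\sN^m$. For $q>0$, only the term $m=0$ survives, by \ref{S2}. For $q=0$, this module agrees with $\sS$ in all degrees $m>0$. This gives the two isomorphisms. Finally, $X$ is normal if and only if $\pi_*\OO_Y=\OO_X$.
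\end{proof}

This completes the proof of Theorem \ref{T:cones}.

\begin{remark}\label{rem:fibers}
Assume that $f$ is flat. By \ref{S2} and cohomology and base change, each $\sS_m$ is locally free and its formation commutes with base change. So $p$ is flat. If $H^0(W_b,\OO)=\C$ for a closed point $b\in B$, then the fiber $C_b$ is the spectrum of the section ring $\bigoplus_{m\geq0}H^0(W_b,\sN^m)$, and $X_b$ is the projective cone over $W_b$.
\end{remark}

\subsection{Examples}

\begin{example}\label{ex:threefold}
Take a general pencil of plane cubics. It has nine distinct base points, and all its members are integral. Let $W$ be the blow-up of these points, and let $f\colon W\to B=\P^1$ be the resulting elliptic fibration. Every smooth projective rational surface has a tilting bundle \cite{HP}. So Proposition \ref{prop:tilting} gives a projective threefold $X$ with a tilting bundle.

We have $f_*\OO_W=\OO_{\P^1}$ and $R^1f_*\OO_W\cong\OO_{\P^1}(-1)$. By Proposition \ref{prop:sing}, the threefold $X$ is normal, and
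\[
R^1\pi_*\OO_Y\cong\sigma_*\OO_{\P^1}(-1).
\]
Thus the non-rational locus is $\sigma(\P^1)$. This sheaf has no cohomology, as Theorem \ref{T:main} requires.

We check that $X$ is Gorenstein. Since $B$ is smooth and $p$ is flat, it suffices to treat the fibers $C_b$. By Remark \ref{rem:fibers}, their coordinate rings are $S=\bigoplus_{m\in\Z}H^0(W_b,\sN^m)$, where the terms with $m<0$ vanish because $W_b$ is an integral curve. Such a ring has dimension and depth two at the vertex. Its canonical module is $\bigoplus_mH^0(W_b,\omega_{W_b}\otimes\sN^m)$. This is isomorphic to $S$, as $W_b$ is a plane cubic.
\end{example}

\begin{example}\label{ex:fourfold}
Replace $W$ in Example \ref{ex:threefold} by $W\times\P^1$, mapping to $B=\P^1$ through the first factor. An exterior product of tilting bundles is tilting. So we obtain a normal fourfold $X$ with a tilting bundle.

For general $b$, the fiber $C_b$ is the affine cone $\Spec S$ over $E\times\P^1$, where $E$ is an elliptic curve. The ring $S$ has dimension three, and
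\[
H^2_{S_{>0}}(S)_0=H^1(E\times\P^1,\OO)\neq0.
\]
So $C_b$ is not Cohen--Macaulay. It is a Cartier divisor on $C$, so $X$ is not Cohen--Macaulay either.
\end{example}

\begin{example}\label{ex:general}
Let $r\geq2$, and let $B$ be the projective space of hypersurfaces of degree $e$ in $\P^r$. Let $f\colon W\to B$ be the universal hypersurface. It is flat, and $f_*\OO_W=\OO_B$.

The other projection $g\colon W\to\P^r$ is a projective bundle, say of relative dimension $s$. Let $\sT_0=\bigoplus_{i=0}^r\OO_{\P^r}(i)$ be Beilinson's tilting bundle. Twist the relative hyperplane bundle $\OO_g(1)$ by a high power of $g^*\OO_{\P^r}(1)$. Then $\bigoplus_{i=0}^sg^*\sT_0\otimes\OO_g(i)$ is a tilting bundle on $W$, by the projective bundle formula and Serre vanishing.

So $X$ is a normal variety with a tilting bundle. By Remark \ref{rem:fibers}, it is flat over $B$, and its fiber over the point corresponding to a smooth hypersurface $V$ is a projective cone over $V$. For $e>r+1$, these are cones over varieties of general type.
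\end{example}

\begin{remark}
For a double cover $f\colon\P^1\to\P^1$, Theorem \ref{T:cones} gives an integral non-normal surface with a tilting bundle. So normality in Corollary \ref{C:isolated} also depends on the singularities being isolated.
\end{remark}

\section{A weighted projective space without a tilting object}\label{sec:wps}

Let $X=\Proj\C[x,y,u,v]$, where $x,y,u,v$ have degrees $1,3,2,2$. Its singular locus is the disjoint union of a point and the line $\ell=\{x=y=0\}\cong\P^1$.

\begin{lemma}\label{lem:wps}
We have $H^2(X,\Omega_X^1)\neq0$.
\end{lemma}

\begin{proof}
Let $\Omega_X^{[1]}$ be the double dual of $\Omega^1_X$, and let $\sQ$ be the cokernel of $\Omega_X^1\to\Omega_X^{[1]}$. The kernel of this map is supported in dimension at most one, so it does not affect $H^2$. We obtain an exact sequence of representations of the dense torus of $X$,
\begin{equation}\label{eq:wps}
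H^1(X,\Omega_X^{[1]})\to H^1(X,\sQ)\to H^2(X,\Omega_X^1).
\end{equation}
The first term is isomorphic to $H^2(X,\C)$, cf.\ \cite[\S 12]{Danilov}, so the torus acts trivially on it. It therefore suffices to find a nontrivial character in $H^1(X,\sQ)$.

On the chart $u\neq0$, set $t=v/u$, $\xi=x/u^{1/2}$ and $\zeta=y/u^{3/2}$. This chart is the quotient of $\Spec\C[t,\xi,\zeta]$ by $(\xi,\zeta)\mapsto(-\xi,-\zeta)$, and $\Omega_X^{[1]}$ is the module of invariant $1$-forms. It is generated by $dt$, $d(\xi^2)$, $d(\xi\zeta)$, $d(\zeta^2)$ and
\[
\theta_u=\xi\,d\zeta-\zeta\,d\xi.
\]
We have
\[
\xi^2\theta_u=\xi^2d(\xi\zeta)-\xi\zeta\,d(\xi^2),\qquad2\xi\zeta\,\theta_u=\xi^2d(\zeta^2)-\zeta^2d(\xi^2),
\]
and a symmetric identity for $\zeta^2\theta_u$. So the ideal of $\ell$ annihilates $\sQ$ on this chart. Comparing forms of degree two in $\xi,\zeta$ shows that $\sQ$ is the free $\C[t]$-module generated by $\theta_u$.

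The corresponding generator on the chart $v\neq0$ satisfies $\theta_v=t^{-2}\theta_u$ in $\sQ$. So the direct summand of $\sQ$ supported on $\ell$ is $\OO_\ell(-2)$. Its first cohomology is spanned by the \v Cech class of $t^{-1}\theta_u$. The torus acts on this class by the character $xy/(uv)$, which is nontrivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:wps}]
Let $\sH_j$ be the $j$-th homology sheaf of $\sC_X$, so that $\sH_0=\OO_X$ and $\sH_1=\Omega_X^1$. Consider the spectral sequence
\[
H^i(X,\sH_j)\Longrightarrow\HH_{j-i}(X).
\]
The differentials leaving $H^2(X,\sH_1)$ land in groups $H^i$ with $i\geq4$, which vanish as $\dim X=3$. The only differential that can enter it starts at $H^0(X,\sH_0)$. This differential is zero, because $\OO_X$ is a direct summand of $\sC_X$. Hence $\HH_{-1}(X)\neq0$ by Lemma \ref{lem:wps}.

A toric resolution $Y$ has $H^j(Y,\Omega_Y^p)=0$ for $j\neq p$, so $\HH_{-1}(Y)=0$ by \eqref{eq:HKR}. By Theorem \ref{T:main}, the variety $X$ has no weak KSOD.
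\end{proof}

\end{document}
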